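\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[The structure theorem for ordinary planes]{A short proof of the structure theorem for sets with few ordinary planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip=17pt


\begin{abstract}
Let $S$ be a set of $n$ points which spans real three-dimensional space and meets every line in at most two points. Ball proved that if fewer than $Kn^2$ planes contain exactly three points of $S$, where $K=o(n^{\frac{1}{7}})$, then, apart from $O(K)$ points, $S$ lies on the intersection of two quadrics. We give a short proof of his structure theorem, which holds as soon as $n$ exceeds a constant multiple of $K^3$. Unlike the earlier proofs, it does not use the structure theorems of Green and Tao for sets with few ordinary lines.
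\end{abstract}

\maketitle

\section{Introduction}

This article concerns the main theorem of Ball \cite{Ball2018}, which is a three-dimensional counterpart of the description by Green and Tao \cite{GT2013} of the planar sets with few ordinary lines. Given a finite set $S$, a line is {\em ordinary} if it contains exactly two points of $S$, and a plane is {\em ordinary} if it contains exactly three. Motzkin \cite{Motzkin1951} noticed that a set lying on two skew lines need not have any ordinary planes, so it is usual to forbid collinear triples. We work in the real projective space $\mathrm{PG}_3({\mathbb R})$.

Ball described the sets of $n$ points with fewer than $Kn^2$ ordinary planes, for $K=o(n^{\frac{1}{7}})$. His proof projects $S$ from its own points and applies the intermediate structure theorem of Green and Tao \cite[Proposition 5.3]{GT2013}. Each of the three possible outcomes is then lifted back to space, using a grid in the dual arrangement, the geometry of cubic cones and further results from \cite[Section 7]{GT2013}. Lin and Swanepoel \cite{LS2019} found a second proof, for $n$ at least a constant multiple of $K^8$, which also shows that $S$ is close to a planar set, a prism, an anti-prism or a coset on a quartic curve. They avoid the grid, but rely on the same theorem of Green and Tao, together with quantitative trisecant lemmas and the classification of space quartics.

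Here we argue directly in space and use no result from these articles, other than the classical group law on a quartic curve. We prove the following form of \cite[Theorem 1]{Ball2018}, which covers all $K=o(n^{\frac{1}{3}})$. All implied constants are absolute.

\begin{theorem} \label{main}
There is a constant $d$ with the following property. Suppose that $S$ is a set of $n$ points which spans $\mathrm{PG}_3({\mathbb R})$, contains no collinear triple and has fewer than $Kn^2$ ordinary planes, where $n \geqslant dK^3$. Then at least one of the following is true.
\begin{enumerate}
\item[(i)]
Two quadrics intersect in an irreducible quartic curve containing $n-O(K)$ points of $S$. Moreover, with $O(K)$ exceptions, each point of $S$ lies on at least $\frac{3}{2}n-O(K)$ ordinary planes.
\item[(ii)]
Two distinct planes cut a quadric in irreducible conics, each of which contains at least $\frac{1}{2}n-O(K)$ points of $S$.
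\item[(iii)]
Some plane misses at most $\lceil 2K \rceil$ points of $S$.
\end{enumerate}
\end{theorem}

In \cite{Ball2018} the bound in (iii) is written as $2K$. We check at the end of the article that Theorem~\ref{main} implies the statement as written there, except in one boundary case where the rounding is necessary.

The proof has a local part and a global part. The local part, Sections~\ref{euler} to~\ref{covering}, attaches an intersection of two quadrics to most of the planes spanned by $S$. The ideas in these sections are those of \cite[Sections 3--5]{Ball2018}, which build on \cite{GT2013} and \cite{Melchior1940}. We obtain shorter proofs by working around a vertex of the dual arrangement instead of an edge. The main simplification is in the global part, Section~\ref{structure}, where two counts of triples (Lemmas~\ref{rich} and~\ref{spread}) replace both the planar structure theorem and the lifting. Section~\ref{quartics} is needed only for the second sentence of (i).

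From now on $S$, $n$ and $K$ satisfy the hypotheses of Theorem~\ref{main}, and $d$ is large. Kelly and Moser \cite{KM1958} proved that $m$ non-collinear points of the real plane have at least $3m/7$ ordinary lines. Applied to the projection of $S$ from each of its points, this gives at least $n(n-1)/7$ ordinary planes, so $K>\frac{1}{10}$. We need this only to absorb constants into $O(K)$, and to know that $1$, $K$ and $K^2$ are all $O(n/d)$.

\section{Euler's formula and the irregular vertices} \label{euler}

In this section we show that the arrangement dual to $S$ has few defects.

Write $p^*$ for the plane dual to a point $p$, and let $S^*=\{p^* \ | \ p \in S\}$. Any three planes of $S^*$ have exactly one point in common, and no point is on all $n$ of them. They therefore divide the dual space into convex polytopes, which we call {\em cells}. By {\em vertices}, {\em edges} and {\em faces} we mean the vertices, edges and two-dimensional faces of the cells. The vertices are dual to the planes spanned by $S$. Each edge lies on exactly two planes of $S^*$, and a vertex lying on $i$ planes of $S^*$ has degree $i(i-1)$.

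A vertex is {\em good} if it lies on exactly four planes of $S^*$ and every face containing it is a triangle. It is {\em regular} if it and all its neighbours are good, and {\em irregular} otherwise. A plane spanned by $S$ is called regular or irregular according as its dual vertex is. In particular, a regular plane contains exactly four points of $S$. For distinct $p,q \in S$, let $\nu(p,q)$ be one more than the number of irregular planes through $p$ and $q$.

\begin{lemma} \label{few}
The sum of $\nu(p,q)$ over all ordered pairs of distinct points of $S$ is at most $2000Kn^2$.
\end{lemma}

\begin{proof}
Let $i(v)$ be the number of planes of $S^*$ through a vertex $v$, and let $j(F)$ be the number of sides of a face $F$. For $p \in S$, the number of edges in $p^*$ equals both $\sum_{v \in p^*} (i(v)-1)$ and $\frac{1}{2}\sum_{F \subset p^*} j(F)$. Euler's formula for the projective plane $p^*$ thus becomes Melchior's identity
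$$
\sum_{v \in p^*} (i(v)-4)+\sum_{F \subset p^*} (j(F)-3)=-3.
$$
Let $v_i$ count the vertices with $i(v)=i$ and let $f_j$ count the faces with $j(F)=j$. Adding these identities, we get
$$
\sum_{i \geqslant 5} i(i-4)v_i+\sum_{j \geqslant 4} (j-3)f_j=3v_3-3n<3Kn^2.
$$
Now $i-1 \leqslant 4(i-4)$ for $i \geqslant 5$, and $j \leqslant 4(j-3)$ for $j \geqslant 4$. So the degrees of the vertices which are not good add up to at most
$$
6v_3+\sum_{i \geqslant 5} i(i-1)v_i+12\sum_{j \geqslant 4} jf_j \leqslant 150Kn^2.
$$
Every other irregular vertex is adjacent to one of these and has degree $12$. Hence the degrees of all the irregular vertices add up to at most $13 \times 150Kn^2$. This last sum is $\sum (\nu(p,q)-1)$, and there are fewer than $10Kn^2$ pairs $(p,q)$.
\end{proof}

\section{The tetrahedra and the octahedra} \label{cells}

In this section we determine the cells which contain a regular vertex $v$.

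In suitable affine coordinates with origin $v$, the four planes of $S^*$ through $v$ are $X_1 \pm X_2 \pm X_3=0$. Their arrangement is conveniently described by the cube $[-1,1]^3$. Eight cells have three faces at $v$, and point towards the corners of the cube. Six cells have four faces at $v$, and point towards the centres of the squares of the cube. We call these cells {\em three-sided} and {\em four-sided} respectively. The twelve edges at $v$ point towards the midpoints of the edges of the cube, and the four cells around any one of them are alternately three-sided and four-sided.

\begin{lemma} \label{local}
At a regular vertex $v$, each three-sided cell is a tetrahedron. Call the plane of its face opposite $v$ the {\em base} of the corresponding corner of the cube. Each four-sided cell is an octahedron, whose faces lie in the four planes through $v$ and in the bases of the four corners of the corresponding square.
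\end{lemma}

\begin{proof}
A face $F$ containing $v$ is a triangle. Its side opposite $v$ lies on the plane of $F$ and on exactly one other plane of $S^*$, which we call the {\em label} of $F$. The label does not pass through $v$. In either of the cells containing $F$, the face across this side from $F$ lies in the label.

Consider an edge $vw$ on the line $p^* \cap q^*$, and let $r^*$ and $s^*$ be the other two planes through $w$. Just three lines of the arrangement in $p^*$ pass through $w$, so of the two faces in $p^*$ containing $vw$, one has label $r^*$ and the other has label $s^*$. The same is true in $q^*$. The four labels around $vw$ are therefore $r^*,r^*,s^*,s^*$ in cyclic order. Thus, of the four cells around $vw$, exactly two have equal labels on their two faces at $vw$, and these two cells are opposite each other. We say that $vw$ is {\em straight} if they are the three-sided cells, and {\em twisted} if they are the four-sided cells.

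Suppose that two faces of a three-sided cell have the same label. This plane contains all three neighbours of $v$ in the cell, so it is also the label of the third face, and the cell is a tetrahedron. Hence, if one edge at $v$ of a three-sided cell is straight, then all three are. As the cube is connected, the twelve edges at $v$ are all straight or all twisted. If they were all twisted, the four labels of a four-sided cell would coincide, and the cell would have a face containing four neighbours of $v$. This is impossible because the neighbours are good. So all the edges are straight, and the three-sided cells are tetrahedra.

Now let $P$ be a four-sided cell, with faces $F_i=vw_iw_{i+1}$, where $i \in {\mathbb Z}/4{\mathbb Z}$. The labels of these faces are the four bases in the statement, and consecutive labels differ, since the edges $vw_i$ are straight. The face $F_i'$ of $P$ across $w_iw_{i+1}$ from $F_i$ is a triangle $w_iw_{i+1}u_i$, because $w_i$ is good. The faces $F_{i-1}',F_{i-1},F_i,F_i'$ lie in four distinct planes through $w_i$, so $P$ has no other face at $w_i$. It follows that $F_{i-1}'$ and $F_i'$ share an edge at $w_i$, that is, $u_{i-1}=u_i$. The four triangles $F_i'$ thus have a common apex, and $P$ is an octahedron.
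\end{proof}

\section{The covering theorem} \label{covering}

In this section we pass from octahedra to quadrics. The link, found by Ball, is the following case of the classical theorem on eight associated points.

\begin{lemma} \label{eight}
Suppose that a cell is an octahedron, and consider the eight points of $S$ dual to the planes of its faces. A quadratic form which vanishes at seven of them vanishes at all eight.
\end{lemma}

\begin{proof}
Let $\alpha_0,\alpha_1$ and $\beta_0,\beta_1$ and $\gamma_0,\gamma_1$ be linear forms defining the planes dual to the three pairs of opposite vertices. By convexity, the plane of a face contains exactly one vertex of each pair. So we can represent the eight points by vectors $p_{ijk}$, with $i,j,k \in \{0,1\}$, in such a way that, of these six forms, precisely $\alpha_i$, $\beta_j$ and $\gamma_k$ vanish at $p_{ijk}$.

The forms $\alpha_0\alpha_1$, $\beta_0\beta_1$ and $\gamma_0\gamma_1$ vanish at all eight points. On the line joining $p_{000}$ and $p_{001}$ the first two vanish identically and the third does not, so by symmetry they are linearly independent. The space of quadratic forms has dimension ten, so the eight points impose at most seven conditions on it. Hence there is a non-trivial relation
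$$
\sum c_{ijk}\psi(p_{ijk})=0,
$$
satisfied by all quadratic forms $\psi$. Taking $\psi=\alpha_1\beta_1$ shows that $c_{000}=0$ if and only if $c_{001}=0$. The same holds for any two triples of indices which differ in one place, so no coefficient is zero.
\end{proof}

By a {\em base locus} we mean the set of common zeros in $\mathrm{PG}_3({\mathbb C})$ of two linearly independent real quadratic forms. If the forms have a common factor, the base locus is the union of a plane and a line. Otherwise all its irreducible components are curves and, by B\'ezout's theorem, their degrees add up to at most four. In both cases there are at most four components.

\begin{theorem} \label{cover}
One can assign to each regular plane $\pi$ a base locus $V_{\pi}$ containing $S \cap \pi$, in such a way that, for any distinct $p,q \in S$, the regular planes through $p$ and $q$ are assigned at most $\nu(p,q)$ different base loci.
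\end{theorem}

\begin{proof}
For a regular vertex $v$, let $I(v)$ be the space of real quadratic forms vanishing at the points dual to the four planes through $v$ and to the eight bases of Lemma~\ref{local}.

Let $\psi$ be a quadratic form vanishing at the first four of these points, and mark a corner of the cube if $\psi$ vanishes at the point dual to its base. By Lemmas~\ref{local} and~\ref{eight}, if three corners of a square are marked then so is the fourth. Therefore, if one corner and the three corners adjacent to it are marked, then all eight are marked and $\psi \in I(v)$.

This has two consequences. Firstly, $I(v)$ is defined by eight linear conditions, so it has dimension at least two. Secondly, two adjacent squares of the cube contain between them a corner and the three corners adjacent to it. So, for any edge $vw$, the space $I(v)$ consists of the forms vanishing at the points dual to the faces of the two octahedra which contain $vw$. If $w$ is also regular, then the same description applies to $I(w)$, and $I(v)=I(w)$.

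Choose two linearly independent forms in each space that occurs as some $I(v)$. If $\pi$ is dual to $v$, let $V_{\pi}$ be the base locus of the forms chosen in $I(v)$. Deleting the irregular vertices from the line $p^* \cap q^*$ leaves at most $\nu(p,q)$ connected pieces, and $I(v)$ is the same for all the vertices of a piece.
\end{proof}

\section{Some lemmas on quartic curves} \label{quartics}

In this section we show that the second sentence of Theorem~\ref{main}(i) follows from the first. Throughout the section, $C$ is a base locus which is an irreducible curve of degree four, and $G$ is the set of its smooth points. Such a curve does not lie in a plane. We need the classical group law, for which see \cite[Section 3.2]{LS2019} and \cite[Section 3]{LS2020}.

\begin{theorem} \label{group}
The curve $C$ has at most one singular point. The set $G$ is an abelian group, isomorphic to $({\mathbb R}/{\mathbb Z})^2$, ${\mathbb C}^*$ or ${\mathbb C}$, in which $a_1+a_2+a_3+a_4=0$ if and only if some plane meets $C$ in the points $a_1,a_2,a_3,a_4$, counted with multiplicity.
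\end{theorem}

In particular, for each $g \in G$, the equations $2a=g$ and $3a=g$ have at most four and nine solutions respectively.

\begin{lemma} \label{tangents}
For any line $\ell$, there are at most eight points of $G$ at which the tangent to $C$ meets $\ell$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ span $\ell$, and let $\beta_1$ and $\beta_2$ be the symmetric bilinear forms of the two quadrics defining $C$. The tangent at $a \in G$ is contained in $\ker \beta_1(a,X) \cap \ker \beta_2(a,X)$. For all but finitely many $a$ it is equal to this subspace, since the quadrics meet with multiplicity one along a curve of degree four. The subspace meets $\ell$ if and only if $a$ is a zero of the quadratic form
$$
\beta_1(X,x)\beta_2(X,y)-\beta_1(X,y)\beta_2(X,x).
$$
If this form vanished on $C$, then the projection of $C$ from $\ell$ to a line would have zero derivative. It would then be constant, and $C$ would lie in a plane. So, by B\'ezout's theorem, the form has at most eight zeros on $C$.
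\end{proof}

The two families of ordinary planes in the next proof are those used in \cite{Ball2018}. To count them we use the familiar fact from additive combinatorics that approximate symmetries of a set can be composed, see \cite[Chapter 2]{TV2006}.

\begin{lemma} \label{threehalves}
If $C$ contains $n-O(K)$ points of $S$ then, with $O(K)$ exceptions, each point of $S$ lies on at least $\frac{3}{2}n-O(K)$ ordinary planes.
\end{lemma}

\begin{proof}
Let $A=S \cap G$, let $N=|A|$ and let $E=S \setminus A$, so that $|E|=O(K)$. For $g \in G$, let $\delta(g)$ be the number of points of $A$ which the bijection $\rho_g(a)=-g-a$ sends outside $A$. Since $\rho_{g-h+k}=\rho_g\rho_h\rho_k$, we have
\begin{equation} \label{triangle}
\delta(g-h+k) \leqslant \delta(g)+\delta(h)+\delta(k).
\end{equation}

For $p \in A$, let $t(p)$ be the number of ordinary planes through $p$, and let
$$
\Delta(p)=\sum_{a \in A} \delta(p+a)=|\{(a,b) \in A^2 \ | \ -p-a-b \not\in A\}|.
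$$
If $(a,b)$ is counted here and $p,a,b$ are distinct, then the plane $pab$ contains no further point of $A$. Either it is ordinary, or it contains some $x \in E$, and then $a$ and $x$ determine $b$. Hence $\Delta(p) \leqslant 2t(p)+(|E|+3)N$. Summing over $p$, we obtain
\begin{equation} \label{average}
\sum_{a,b \in A} \delta(a+b)=O(Kn^2).
\end{equation}

By Lemma~\ref{tangents}, applied to one line through each point of $E$, at most $8|E|$ points of $A$ have a tangent which meets $E$. Let $p$ be any other point of $A$. There is nothing to prove if $t(p)>\frac{3}{2}n$, so we may suppose that $\Delta(p)=O(Kn)$. The lemma now follows from two claims, which concern disjoint sets of planes.

Claim 1. At least $\frac{1}{2}n-O(K)$ ordinary planes are tangent to $C$ at $p$.

By (\ref{triangle}), $\delta(2p) \leqslant \delta(p+a)+\delta(a+b)+\delta(p+b)$. Averaging over $a,b \in A$ and using (\ref{average}), we find that $\delta(2p)=O(K)$. So there are $\frac{1}{2}N-O(K)$ two-element subsets $\{a,b\}$ of $A \setminus \{p\}$ with $2p+a+b=0$. Each gives a plane meeting $C$ in $p,p,a,b$, which is ordinary unless it meets $E$. These planes are distinct and contain the tangent at $p$, so each point of $E$ is on at most one of them.

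Claim 2. At least $n-O(K)$ ordinary planes through $p$ are tangent to $C$ at another point of $A$.

Let $B$ be the set of $a \in A$ with $\delta(p+a) \leqslant \frac{1}{4}N$, so that $|A \setminus B| \leqslant 4\Delta(p)/N=O(K)$. Let $a \in B$ and put $y=-p-2a$. There are at least $\frac{3}{4}N$ pairs $(b,c) \in A^2$ with $p+a+b+c=0$, and all but at most $2|A \setminus B|$ of them are in $B^2$. Take one which is. Then
$$
p+y=(p+b)-(p+a)+(p+c),
$$
so $\delta(p+y) \leqslant \frac{3}{4}N$ by (\ref{triangle}). In other words, $y=-p-a'-b'$ for at least $\frac{1}{4}N$ pairs $(a',b') \in A^2$. By the definition of $\Delta(p)$, at most $4\Delta(p)/N=O(K)$ points outside $A$ have this property, and each of them arises from at most four values of $a$.

Hence $y \in A$ for $N-O(K)$ points $a \in A$, and for all but $O(1)$ of these $p$, $a$ and $y$ are distinct. Each such $a$ gives a different plane, meeting $C$ in $p,a,a,y$, which is ordinary unless it contains some $x \in E$. In that case the tangent at $a$ meets the line $px$. By Lemma~\ref{tangents}, this excludes at most $8|E|$ values of $a$.
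\end{proof}

\section{The structure theorem} \label{structure}

In this section we prove Theorem~\ref{main}. We begin with a standard count, which deals with the planes containing many points of $S$.

\begin{lemma} \label{planes}
Either some plane misses at most $\lceil 2K \rceil$ points of $S$, or every plane contains at most $\frac{1}{2}n+5K$ points of $S$.
\end{lemma}

\begin{proof}
Let $\pi$ be a plane containing $m \geqslant \frac{1}{2}n$ points of $S$ and missing $k=n-m$. Let $r \in S \cap \pi$ and $x \in S \setminus \pi$. The $m-1$ planes joining the line $rx$ to another point of $S \cap \pi$ are distinct, and each of the other $k-1$ points of $S \setminus \pi$ is on at most one of them. So at least $m-k$ of these planes are ordinary. An ordinary plane arises from at most two pairs $(r,x)$, whence
$$
mk(m-k)<2Kn^2.
$$
If $m \leqslant \frac{2}{3}n$ then $mk \geqslant \frac{2}{9}n^2$, so $m-k<9K$ and $m<\frac{1}{2}n+5K$. If $m>\frac{2}{3}n$ then $m(m-k)>\frac{2}{9}n^2$, so $k<9K$. The displayed inequality then gives $k<2K+O(K^2/n)<2K+1$.
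\end{proof}

Next we show that there are many regular planes. The device of intersecting two pencils of planes also appears in the treatment of the planar case in \cite{Ball2018}.

\begin{lemma} \label{many}
If no plane contains more than $\frac{2}{3}n$ points of $S$, then there are at least $n^3/480$ regular planes.
\end{lemma}

\begin{proof}
Call an ordered pair $(p,q)$ {\em light} if $\nu(p,q) \leqslant 4000K$. By Lemma~\ref{few}, at least $\frac{1}{2}n^2-n$ pairs are light.

Let $(p,q)$ and $(p,q')$ be distinct light pairs. A point $x$ of $S$ off the plane $pqq'$ is determined by the planes $pqx$ and $pq'x$, since they meet in the line $px$. There are at least $\frac{1}{3}n$ such points, and for at most $(4000K)^2 \leqslant \frac{1}{12}n$ of them both planes are irregular. So one of the two pairs extends in at least $\frac{1}{8}n$ ways to a triple spanning a regular plane.

Thus, for each $p$, at most one light pair $(p,q)$ has fewer extensions than this. It follows that at least $(\frac{1}{2}n^2-2n)\frac{1}{8}n \geqslant \frac{1}{20}n^3$ ordered triples span a regular plane. Each regular plane is spanned by $24$ ordered triples.
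\end{proof}

Let us call a base locus {\em proper} if it does not lie in a plane and is either an irreducible curve of degree four or the union of two irreducible conics. The first count of triples produces a proper base locus with many points of $S$ on every component.

\begin{lemma} \label{rich}
If no plane contains more than $\frac{2}{3}n$ points of $S$, then there is a proper base locus each of whose components contains at least $10^{-7}n/K$ points of $S$.
\end{lemma}

\begin{proof}
Let $m=10^{-7}n/K$, and note that $m>4$. Call a component of a base locus {\em rich} if it contains at least $m$ points of $S$, and {\em poor} otherwise.

Count the ordered triples $(p,q,r)$ of points of $S$ which span a regular plane $\pi$ and for which $r$ is on a poor component of $V_{\pi}$. By Theorem~\ref{cover}, once $p$ and $q$ are chosen there are at most $4\nu(p,q)$ possible components, and so at most $4m\nu(p,q)$ choices for $r$. By Lemma~\ref{few}, the number of triples is at most $8000mKn^2<n^3/480$. By Lemma~\ref{many}, there is therefore a regular plane $\pi$ such that each of the four points of $S \cap \pi$ is on a rich component of $V_{\pi}$.

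Since $m>4$, a rich component is not a line and is not contained in $\pi$. If $V_{\pi}$ were the union of a plane and a line, then the four points would lie on a second plane and be collinear. So the components of $V_{\pi}$ are curves, of total degree at most four. The rich components meet $\pi$ in at least four points, so by B\'ezout's theorem they already have total degree four. Hence every component is rich, and $V_{\pi}$ is an irreducible quartic or a pair of irreducible conics. It does not lie in a plane, since it contains $S \cap \pi$ and is not contained in $\pi$.
\end{proof}

The second count shows that such a curve contains nearly all of $S$. The underlying observation, that a curve with many points must reappear in most of the coverings, is used in the plane in \cite[Section 5]{GT2013}. In space we can impose two components at once, and this leaves no room for any other point.

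\begin{lemma} \label{spread}
If each component of a proper base locus $C$ contains at least $m \geqslant 4$ points of $S$, then $|S \setminus C|=O(Kn^2/m^2)$.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\sigma'$ be the components of $C$, with $\sigma=\sigma'$ if $C$ is irreducible. Say that a plane $\pi$ {\em detects} $\sigma$ if $\pi$ is regular and $\sigma \subseteq V_{\pi}$.

Fix distinct $p,q \in S$, and consider the further points $r \in S \cap \sigma$ for which the plane $pqr$ neither contains nor detects $\sigma$. Such a point lies on one of at most $\nu(p,q)$ irregular planes not containing $\sigma$ or, by Theorem~\ref{cover}, on one of at most $\nu(p,q)$ base loci not containing $\sigma$. By B\'ezout's theorem, each of these planes has at most four points of $\sigma$ and each of these base loci has at most eight. So there are at most $12\nu(p,q)$ such points $r$ and, by Lemma~\ref{few}, $O(Kn^2)$ such triples $(p,q,r)$. The same holds for $\sigma'$.

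Now choose $x \in S \setminus C$ and distinct points $r \in S \cap \sigma$ and $r' \in S \cap \sigma'$. If $\sigma$ and $\sigma'$ are conics, choose $r$ and $r'$ off the line in which their planes meet. There are at least $|S \setminus C|(m-2)^2$ choices, and for each of them the plane $\pi=xrr'$ contains neither $\sigma$ nor $\sigma'$.

Suppose that $\pi$ detects both $\sigma$ and $\sigma'$, so that $C \subseteq V_{\pi}$. As $C$ is proper, it is not contained in the union of a plane and a line. So the components of $V_{\pi}$ are curves of total degree at most four, and $V_{\pi}=C$. This is absurd, since $x \in S \cap \pi \subseteq V_{\pi}$. Hence either $(x,r',r)$ is one of the triples counted for $\sigma$, or $(x,r,r')$ is one of those counted for $\sigma'$. Therefore $|S \setminus C|(m-2)^2=O(Kn^2)$.
\end{proof}

\begin{proof} (of Theorem~\ref{main})

Suppose that (iii) fails. By Lemma~\ref{planes}, every plane contains at most $\frac{1}{2}n+5K \leqslant \frac{2}{3}n$ points of $S$. Let $C$ be the proper base locus given by Lemma~\ref{rich}, and let $\epsilon=|S \setminus C|$. If $C$ is irreducible then it contains $n-\epsilon$ points of $S$, and if it is a pair of conics then neither contains more than $\frac{1}{2}n+5K$. In both cases, each component contains at least
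$$
\tfrac{1}{2}n-5K-\epsilon
$$
points of $S$.

Lemma~\ref{spread}, with $m=10^{-7}n/K$, gives $\epsilon=O(K^3)$. Since $n \geqslant dK^3$, each component therefore contains at least $\frac{1}{4}n$ points of $S$. A second application of Lemma~\ref{spread}, with $m=\frac{1}{4}n$, gives $\epsilon=O(K)$.

If $C$ is irreducible, then (i) follows from Lemma~\ref{threehalves}. Otherwise $C$ consists of two conics in distinct planes, each containing at least $\frac{1}{2}n-O(K)$ points of $S$. The planes are real, since they are spanned by points of $S$. Each of them lies in at most one quadric of the pencil defining $C$, and any other real quadric of the pencil is cut by the planes in these two conics. This gives (ii).
\end{proof}

We end by comparing (iii) with \cite[Theorem 1]{Ball2018}, where the bound is $2K$ and the two quadrics in (i) are only required to be distinct. Suppose that a plane $\pi$ misses exactly $k \leqslant \lceil 2K \rceil$ points of $S$. If $k \geqslant 2$ then, by the proof of Lemma~\ref{planes}, each point of $S \cap \pi$ is on at least $k(n-2k) \geqslant \frac{3}{2}n$ ordinary planes, so Ball's alternative (i) holds, with two plane pairs containing $\pi$. If $k=1$ and $K \geqslant \frac{1}{2}$, then $k \leqslant 2K$. In the remaining case, $k=1$ and $K<\frac{1}{2}$, the bound has to be rounded up. Indeed, $n-1$ generic points of a plane, together with one point off it, have only $\binom{n-1}{2}<(\frac{1}{2}-\frac{1}{n})n^2$ ordinary planes, and satisfy neither (i) nor (ii).

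\end{document}
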